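# Deciding first-order definability for two-variable logic with global and local Presburger quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic $\mathsf{GandLP}^2$ can compare numbers of neighbors, and can compare numbers of vertices in the whole graph, but cannot mix the two kinds of count. Benedikt, Lu, Perry and Tan showed that its finite satisfiability problem is decidable. We determine when its arithmetic can be eliminated. Every sentence is either equivalent to a first-order sentence or has a $\mathsf{TC}^0$-complete model checking problem, and it is decidable which. The first case holds exactly when the sentence is *aperiodic*: it does not notice one more copy of a piece that is already present many times. Hence a sentence that is definable in monadic second-order logic, in fixpoint logic, or by $\mathsf{AC}^0$ circuits is first-order definable.

As a corollary we obtain a decidable characterization of the first-order properties computed by non-mixing graph neural networks with truncated ReLU, sum aggregation and sum readout. We also show that these properties go beyond two-variable logic with counting.

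## 1 Introduction

A regular language is first-order definable exactly when it is aperiodic, and this can be decided [15, 17]. A variant of aperiodicity determines which regular languages lie in $\mathsf{AC}^0$ [3]. For a logic over arbitrary finite graphs, one can hope for such an effective classification only when satisfiability is decidable. This is so for $\mathsf{GP}^2$, which allows linear inequalities between numbers of neighbors [4]. It fails for $\mathsf P^2$, whose inequalities may also involve counts over the whole graph [6]. Benedikt, Lu, Perry and Tan [5] recently proved decidability for the intermediate logic $\mathsf{GandLP}^2$, which has both kinds of count, but never in the same inequality.

Our main contribution is the classification for this logic. A sentence is either first-order definable, or it compares two unbounded numbers on one very simple family of graphs. We can decide which case holds. In the second case the sentence is as hard as majority, and is definable neither in monadic second-order logic (MSO) nor in finite-variable infinitary logic.

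The question comes from the study of graph neural networks (GNNs). Barceló et al. [2] showed that the first-order properties computed by GNNs without readout are those of graded modal logic. The same holds relative to MSO; see the survey [13]. They asked whether adding global readout gives $\mathsf C^2$, two-variable logic with counting. Hauke and Wałęga [12] showed that it gives more, and Funk and Kojelis [9] showed this for sum aggregation with ReLU, leaving the characterization problem open. Characterizations are known when local aggregation is bounded [8, 9], and for mean or non-counting readout [1].

We treat the non-mixing networks of [5]. These have unbounded sums over in-neighbors, out-neighbors and the whole graph, and use the truncated ReLU of [2]. As far as we know, this is the first characterization of the first-order fragment for networks with both sum aggregation and sum readout.

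From work on satisfiability [5, 16] we borrow edge swaps, and the description of a vertex by a base and periods. The main new step glues together copies of a model so that the result looks locally acceptable to a second, elementarily equivalent structure. It uses long chains of edges to hide inconsistencies. Long paths play a similar role in the characterization of first-order constraint satisfaction problems [14].

## 2 Two-variable Presburger logic, GNNs, and the main results

Structures are finite, have unary and binary relations, and have no self-loops. An *edge* is an ordered pair of vertices related, in at least one direction, by some binary relation. Its *type* lists the binary atoms it satisfies. The *reverse* of $(u,v)$ is $(v,u)$.

**Definition 1 ($\mathsf{GandLP}^2$).** Formulas $\psi(x)$ are built from unary atoms using Boolean connectives, *local inequalities* and *global inequalities*:
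$$\sum_i\lambda_i\,\#_y[\eta_i(x,y)\wedge\psi_i(y)]\ge\delta,\qquad\quad \sum_i\lambda_i\,\#_y[\psi_i(y)]\ge\delta .$$
Here $\lambda_i,\delta\in\mathbb Z$ and the $\eta_i$ are edge types. A *sentence* is a Boolean combination of global inequalities. We write $\varphi(G)$ for the truth value of $\varphi$ in $G$.

The syntax of [5] is more liberal. Case distinctions on edge types and on subformulas about $x$ bring it effectively to this form.

**Theorem 2 ([5]).** *Finite satisfiability of $\mathsf{GandLP}^2$ is decidable.*

**Definition 3 (Piece, aperiodic, balance).** A *piece* $P$ over a structure $S$ is a set of new vertices, with their unary atoms, their edges to each other and their edges to $S$. The structure $S+nP$ has $n$ copies of $P$, with no edges between different copies.

- $\varphi$ is *$t$-aperiodic* if $\varphi(S+nP)=\varphi(S+(n+1)P)$ for all $S$, all $P$ and all $n\ge t$.
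- A *balance* for $\varphi$ is a structure $F$ with two pieces $P,Q$ such that $\varphi(F+mP+mQ)\ne\varphi(F+(m+1)P+mQ)$ for all $m$.

**Theorem 4 (Dichotomy).** *For a $\mathsf{GandLP}^2$ sentence $\varphi$, the following are equivalent over finite structures.*

1. *$\varphi$ is first-order definable.*
2. *$\varphi$ is definable in MSO.*
3. *$\varphi$ is definable in $L^\omega_{\infty\omega}$.*
4. *Model checking for $\varphi$ is in non-uniform $\mathsf{AC}^0$.*
5. *$\varphi$ is $t$-aperiodic for some $t$.*
6. *$\varphi$ has no balance.*

*If they fail, model checking for $\varphi$ is $\mathsf{TC}^0$-complete under $\mathsf{AC}^0$ Turing reductions.*

Condition 3 covers Datalog and the least and partial fixpoint logics. Condition 4 covers order-invariant first-order logic, even with arbitrary numerical predicates.

**Theorem 5 (Decidability).** *It is decidable whether a $\mathsf{GandLP}^2$ sentence satisfies the conditions of Theorem 4.*

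**GNN analysis.** We use the model of [5]. The input is a graph with Boolean vertex features. A layer applies a rational affine map, followed by truncation to $[0,1]$, to a vertex's own vector and to the sums over its in-neighbors, its out-neighbors and all vertices. A vertex is accepted if its first output is at least $1/2$. The network is *non-mixing* if no layer uses both a neighbor sum and the global sum. Such a network is effectively equivalent to a $\mathsf{GandLP}^2$ formula $\psi(x)$ [5, 6].

**Corollary 6.** *The vertex property computed by a non-mixing GNN is either first-order definable, or else $\mathsf{TC}^0$-complete and definable in neither MSO nor $L^\omega_{\infty\omega}$. It is decidable which. This holds over directed and over undirected graphs.*

To see this, apply the theorems to the sentence "exactly one vertex has a new mark, and it satisfies $\psi$". For undirected graphs, also require the edge relation to be symmetric.

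The next result shows two limits of these theorems. It is proved in Appendix C.

**Proposition 7.**

(a) *Some first-order property of undirected graphs is computed by a non-mixing GNN and is not definable in $\mathsf C^2$.*

(b) *If inequalities may mix local and global counts, first-order definability is undecidable.*

## 3 High-level proof outline

The substance of Theorem 4 is that a sentence $\varphi$ without a balance is first-order definable. We first show that $\varphi$ is aperiodic for pieces with boundedly many neighbors (Section 4.2).

If $\varphi$ is not first-order definable, it separates two nonstandard finite structures $A$ and $B$ with the same first-order theory. We connect them by moves of two kinds. Moves of the first kind keep every inequality at its truth value. Moves of the second kind change the number of copies of a repeated piece. They may change the values of subformulas, but not that of $\varphi$.

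The difficulty is that moves of the first kind add auxiliary material tailored to the counts in $A$, and the same material must then be added to $B$. So we use only material that is locally acceptable to both. There are four steps.

1. We name finitely many vertices, after which $A$ has an unlimited supply of edges that can play any suitable role in $B$ (Section 4.3).
2. We use these edges to glue copies of $A$ around prescribed vertices, respecting the inequalities of $A$ exactly and those of $B$ locally (Sections 4.4 and 4.5).
3. We assemble graphs in which every large degree near a chosen vertex comes from repeated pieces, and so can be changed at will (Section 4.6).
4. We show that finitely many such graphs suffice to add any locally acceptable graph without changing $\varphi$ (Section 4.7).

Section 4.8 then derives $\varphi(A)=\varphi(B)$.

## 4 Proof of Theorems 4 and 5

Fix $\varphi$, and let $d$ be its nesting depth of inequalities. We use a standard fact [7]. The solutions in $\mathbb N$ of a system of linear inequalities are the sums of one of finitely many *bases* and any number of *periods*. The periods are finitely many nonzero solutions of the homogeneous system, and depend only on that system.

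### 4.1 Hubs and robust colors

The *color* of a vertex is the set of unary atoms and subformulas of $\varphi$ true at it. By induction on subformulas, an assignment of colors is the true one exactly when it is *self-consistent*. This means that it respects atoms and connectives, and that each inequality, evaluated on the assigned colors, has the assigned value.

**Definition 8 (Hub, tagged graph).** Fix a structure $D$, whose vertices are called *hubs*. In a structure extending $D$, the *tag* of a non-hub lists its unary atoms and its edges to hubs. We identify the structure with the resulting *tagged graph* on the non-hubs, and write $+$ for disjoint union of tagged graphs. Vertices, edges, distances and (non-backtracking) unravellings refer to the tagged graph.

**Definition 9 (Robust color, $\rho$-star, branch).** A *scenario* assigns a color to each hub and a truth value to each global inequality. Taking these on trust, we can evaluate all subformulas in a tagged graph.

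- The *robust color* $\rho(v)$ consists of the tag of $v$ and its colors under all scenarios.
- The *$\rho$-star* of $v$ consists of $\rho(v)$ and the number of its neighbors of each edge type and robust color.
- A *branch* is a rooted tagged tree, with a type for the edge from an absent parent. Two branches are in the same *class* if they have the same edge type and root tag, and their roots get the same color for every scenario and every color of the parent.

There are finitely many robust colors and classes. Adding components to a tagged graph changes no $\rho$-star.

**Lemma 10.**

(a) *$\varphi(W)$ is a Boolean combination of linear inequalities in the numbers of vertices of each robust color. Taking $D=F$, the value $\varphi(F+\sum n_iP_i)$ is a computable Boolean combination of linear inequalities in the $n_i$.*

(b) *Each robust color has a system of linear inequalities on neighbor counts, such that an assignment of robust colors with correct tags is the true one exactly when every vertex satisfies its system.*

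(c) *The $\rho$-star of $v$ is that of the root of its unravelling to depth $d+1$. The $\rho$-star of the root of a tree is determined by its tag and the number of its branches in each class. The class of a branch is determined by the same data and its edge type.*

We view each edge, together with its reverse, as two *half-edges*. A collection of labelled half-edges is *matched* if it splits into pairs with mutually reverse labels. In a $\rho$-star, a half-edge is labelled by its type and the robust colors of both ends. A *swap* replaces equally labelled edges $(u,v),(u',v')$ by $(u,v'),(u',v)$. Let $[Y]$ be the multiset of $\rho$-stars of $Y$.

**Lemma 11 (Rewiring).** *If $S$ is a matched multiset of $\rho$-stars that all occur in $Y$, then $S+M[Y]=[Y']$ for some $M$ and some tagged graph $Y'$.*

Both lemmas are proved in Appendix A.

### 4.2 From the absence of a balance to aperiodicity

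**Lemma 12.** *Suppose $\varphi$ has no balance.*

(a) *For every $F$ and all pieces $P_1,\dots,P_r$, the value $\varphi(F+\sum n_iP_i)$ is constant once all $n_i$ are large enough.*

(b) *For every $k$ there is $t\ge1$ such that $\varphi(S+nP)=\varphi(S+(n+1)P)$ whenever $n\ge t$ and $P$ has at most $k$ neighbors in $S$.*

*Proof.* (a) Otherwise, for some $i$, increasing $n_i$ by one changes the value at points whose coordinates are all arbitrarily large. The set of points where this change occurs is semilinear, by Lemma 10(a) and [11]. So it contains a ray $a+\mathbb N v$ with all $v_j>0$. Then $F+\sum a_jP_j$, with the pieces $P_i$ and $(\sum v_jP_j)-P_i$, is a balance.

(b) Suppose there are counterexamples $(S_i,P_i,n_i)$ with $n_i\to\infty$. We pass to subsequences freely. So the neighbors of $P_i$ in $S_i$ induce a fixed structure $D$, and we regard $G_i=S_i+n_iP_i$ and $P_i$ as tagged graphs over $D$. The number of vertices of a robust color in $G_i$ is either constant, in which case the color is *bounded*, or strictly increasing. The hubs and the vertices of bounded color induce a fixed colored structure $D^+$. Since $n_i\to\infty$, no vertex of $P_i$ has bounded color.

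Describe a vertex outside $D^+$ by its robust color, its edges to $D^+$, and its vector of neighbor counts outside $D^+$. By Lemma 10(b), the description is a base plus periods, where the periods depend only on the robust color. Let $y_i$ count the bases and periods used in $P_i$, and $x_i$ those used in $G_i$, so that $x_i\ge n_iy_i$.

A fixed finite list of linear inequalities on $x_i$ guarantees the robust colors on $D^+\setminus D$ and, by Lemma 10(a), the value $\varphi(G_i)$. Another list does the same for $x_i+y_i$ and $G_i+P_i$. By Dickson's lemma there are $i<j$ such that:

- $u=x_j-x_i$ and $y_j-y_i$ are nonnegative;
- $u$ is positive on the support of $y_j$;
- no slack in either list decreases from $i$ to $j$.

Put $u'=u+y_j-y_i$. For every $m$, a structure described by $x_i+mu$ has value $\varphi(G_i)$, and one described by $x_i+y_i+mu'$ has the opposite value.

The vectors $u$ and $u'$ have the same support. It includes the support of $y_i$ and a base of every unbounded color. For large $M$, the vectors
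$$e=Mu-u'-y_i,\qquad e'=Mu'-u-y_i$$
are nonnegative, have this same support, and have matched half-edges. Give each period to a base of its color and pair the half-edges. This yields two multigraphs.

For all large $N$, both have $N$-fold covers without loops or multiple edges: lift the $l$-th edge $(v,v')$ to the edges $((v,a),(v',a+l))$ for $a\in\mathbb Z_N$. These covers are pieces $E,E'$ over $D^+$, described by $Ne$ and $Ne'$. Now
$$Me+e'+(M+1)y_i=(M^2-1)u,\qquad e+Me'+(M+1)y_i=(M^2-1)u'.$$
So for every $m$, the sentence $\varphi$ separates
$$G_i+m\big(ME+E'+N(M+1)P_i\big)\quad\text{from}\quad G_i+P_i+m\big(E+ME'+N(M+1)P_i\big).$$
This contradicts (a). ∎

### 4.3 Two indistinguishable structures, and flexible edges

Assume now that $\varphi$ has no balance and is not first-order definable. For every $r$, it then separates two structures that agree on all sentences of quantifier rank $r$.

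Take a countable proper elementary extension of $(\mathbb N,+,\times)$, and call the objects coded in it *internal*. We obtain internal structures $A,B$ with $\varphi(A)\ne\varphi(B)$ that agree up to a nonstandard rank. From now on graphs are internal, and *finite* and *infinite* numbers are standard and nonstandard ones. Lemmas 10, 11 and 12(b) hold for internal graphs by elementarity.

A *link* is a finite partial map from $A$ to $B$ that preserves all first-order formulas. By overspill, the links are the finite maps that preserve types of some infinite rank. So links have the back-and-forth property, and each extends to an isomorphism $A\to B$. Such an isomorphism is not internal. It need not preserve infinite counts, or colors.

Given a link $h_0$, we take its domain $D$ as the set of hubs of $A$, and its range as that of $B$. A *cell* is a set of edges of one type, defined in both structures by the same first-order formula with the hubs as parameters. Given a partition into cells, the *label* of an edge consists of its cell and the colors of its ends. The *$A$-labels* and *$B$-labels* are the labels that occur in $A$ and in $B$.

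**Lemma 13 (Flexible edges).** *There are a link $h_0$ and a finite partition into cells, closed under reversal, with the following property and its mirror image. For every $A$-label $\alpha$ and every link $h\supseteq h_0$, some edge $e$ with label $\alpha$ avoids $\operatorname{dom}h$ and is* flexible: *for every $B$-label $\beta$ of the same cell, some link extending $h$ maps $e$ to an edge labelled $\beta$.*

*Proof.* Start with the empty link and the partition by type. The *size* of a cell is its number of $A$-labels plus its number of $B$-labels.

Suppose the property fails for $\alpha$ and $h$, in the cell $X$. Then the following holds for every infinite $r$. For every $\alpha$-edge $e$ avoiding $\operatorname{dom}h$, some $B$-label of $X$ is carried by no edge whose rank-$r$ type over the range of $h$ is that of $e$ over $\operatorname{dom}h$. This statement is internal, so it also holds for some finite $r$.

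Replace $h_0$ by $h$, remove from the cells all edges that meet the new hubs, and split $X$ and its reverse by rank-$r$ types. Each part of $X$ misses $\alpha$ or a $B$-label of $X$, so it and its reverse have smaller size. No other cell grows. A failure of the mirror property is treated in the same way. The multiset of sizes decreases in the multiset order, so the process stops. ∎

Fix $h_0$, $D$ and the cells. Let $t$ be given by Lemma 12(b) for $k=|D|+2$. Put $c=tN_0+1$, where $N_0$ is the number of classes of branches. Everything done below for $A$ has a mirror image for $B$.

### 4.4 Weights and profiles

An *$A$-star* consists of a tag, a color occurring in $A$, and a number of half-edges for each $A$-label that starts at this color. It is *valid* if the color agrees with the tag and the local inequalities have the values the color prescribes. Here hubs have their colors in $A$.

The other conditions for self-consistency are the global inequalities and those at hubs. Each has the form $\sum_v\ell(v)\ge\delta$, where $\ell(v)$ depends only on the tag and color of $v$. Call $\ell$ *tight* if its sum over $A$ is finite. Otherwise the sum is positive and infinite.

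Write $\bar\alpha$ for the reverse of $\alpha$, and let
$$H=\big(\mathbb Z^{A\text{-labels}}/\langle\alpha+\bar\alpha\rangle\big)\times\mathbb Z^{\text{tight }\ell}.$$
The *weight* $w(s)\in H$ of a star consists of the sum of its half-edges and the values of the tight $\ell$. The weight of a graph is the sum over its stars. A collection of half-edges is matched exactly when its sum is zero in the first factor. Note that $w(A)$ is standard.

An *$A$-graph* is a tagged graph with colors and compatible $A$-labels, in which all stars are valid and every non-tight sum is positive and infinite. By self-consistency,
$$\text{an $A$-graph of weight $w(A)$ has value }\varphi(A).\tag{1}$$

Write the star of each vertex $v$ of $A$ as $s_0(v)+\sum_{p\in\Pi(v)}n_p\,p$. Here $s_0(v)$ is a finite valid star, $\Pi(v)$ is a set of periods, and every $n_p$ is infinite. Let $\Lambda\le H$ be generated by the weights of the periods in all the $\Pi(v)$. These weights have second component zero.

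**Lemma 14.** *There are a group $\Gamma$ with $\Lambda\le\Gamma\le H$ and a finite set $Z_A$ of vertices such that:*

(i) *$w(s_0(v))\in\Gamma$ for $v\notin Z_A$;*

(ii) *$w(A)-\sum_{z\in Z_A}w(s_0(z))\in\Gamma$;*

(iii) *for every finite set $Z$, each element of $\Gamma$ is congruent modulo $\Lambda$ to a sum of weights $w(s_0(v))$ with $v\notin Z$.*

*Proof.* The map sending $v$ to the weight of its star modulo $\Lambda$ is internal. Its values $w(s_0(v))+\Lambda$ are standard, so there are finitely many. Let $g_1,\dots,g_k$ be the values taken infinitely often, say $n_1,\dots,n_k$ times. Let them generate $\Gamma/\Lambda$, and let $Z_A$ consist of the vertices with other values. This gives (i).

The sum $\sum n_ig_i$ is standard because $w(A)$ is. By elementarity it is a combination of the $g_i$ with finite coefficients, which gives (ii). These finite coefficients can all be taken arbitrarily large. Subtracting two such expressions gives $\sum m_ig_i=0$ with all $m_i>0$. So every element of $\Gamma/\Lambda$ is a nonnegative combination of the $g_i$, which gives (iii). ∎

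**Definition 15 (Pair label, profile, admissible).** A *pair label* consists of an $A$-label and a $B$-label of the same cell. A *profile* consists of a tag, a color from each structure, and an entry in $\mathbb N\cup\{\omega\}$ for each pair label that starts at these colors. Summing entries gives its *$A$-projection* and *$B$-projection*.

A profile is *admissible* if its $A$-projection is a limit of finite valid $A$-stars with weights in $\Gamma$, and the mirror condition holds for its $B$-projection. Limits are taken coordinatewise in the compact space $\mathbb N\cup\{\omega\}$. A pair label is *large* if some admissible profile gives it the entry $\omega$.

The admissible profiles form a closed set. An isomorphism $f\supseteq h_0$ gives each edge $e$ a pair label, made of the labels of $e$ and $f(e)$. It thus gives each vertex $v$ an *$f$-profile*, with $\omega$ for infinite counts. This profile is admissible if $v\notin Z_A$ and $f(v)\notin Z_B$, since its $A$-projection is the limit of the stars
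$$s_0(v)+m\sum_{p\in\Pi(v)}p.\tag{2}$$

Extend $h_0$ to a link whose domain contains $Z_A$ and whose range contains $Z_B$. Let $Z$ be the set of non-hubs in its domain, and call them *exceptional*. By Lemma 13, extend the link further so that every pair label is carried by an edge avoiding $Z$. Then extend it to an isomorphism $f_0$.

For each $z\in Z$ that has an edge, there is thus a vertex $z'\notin Z$ with the same two colors under $f_0$. Periods of $z$ can be added to stars of $z'$, on both sides. Hence
$$\text{the $f_0$-profile of $z'$ stays admissible if we put $\omega$ wherever that of $z$ has $\omega$.}\tag{3}$$
In particular, every pair label that occurs infinitely often at $z$ is large.

**Lemma 16.** *Let $s$ be an admissible profile. There are a finite profile $s^\circ$ that agrees with $s$ outside its $\omega$-entries, and a finite vector $p\ge0$ whose support is the set of $\omega$-entries, such that the $A$-projection of $s^\circ+mp$ is valid and has weight in $\Gamma$ for all $m$.*

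*Proof.* Take a sequence converging to the $A$-projection that is exact on finite entries, and along which no slack decreases. Choose a late term and a much later one. Distribute the first over the pair labels to get $s^\circ$, and distribute the difference to get $p$. ∎

We call $s^\circ+mp$ with $m\ge c$ a *realization* of $s$. Weights of profiles are those of their $A$-projections, so $w(p)\in\Gamma$. For the $f_0$-profile of a vertex $v$, exceptional or not, we use the sequence (2). Its realizations then have weight $w(s_0(v))$ modulo $\Lambda$.

### 4.5 Good vertices and surgery

**Definition 17 (Pinned edge, good vertex).** A *labelling* of a vertex gives it two colors, and gives the edges leaving it pair labels of the right types. It need not be internal. It *fits* a profile $s$ if tag and colors agree, and each pair label $\pi$ is used exactly $s(\pi)$ times if $s(\pi)$ is finite, and at least $c$ times otherwise. It is *admissible* if it fits an admissible profile.

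Some edges of a graph may be *pinned* to a pair label, their reverses being pinned to the reverse label. Define $j$-good labels as follows.

- For a pinned edge, only its pinned label is $j$-good.
- For an unpinned edge $(u,v)$, every label is $0$-good. A label $\pi$ is $(j+1)$-good if $v$ has an admissible labelling that gives $(v,u)$ the label $\bar\pi$, and gives every other edge a $j$-good label.

A vertex is *good* if it has an admissible labelling that uses only $(d+1)$-good labels.

The definition never looks across a pinned edge. So swapping two edges pinned to the same label preserves goodness.

In the next lemma, a member of $X$ may be a *phantom*. This is a bare collection of half-edges, which contributes only to the first component of the weight.

**Lemma 18 (Surgery).** *Let $X$ be a finite set of new vertices with finite profiles. Let $g\in H$ have first component zero and satisfy $g-w(X)\in\Gamma$. Then $X$ can be completed to a graph of weight $g$ such that:*

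- *the edges at $X$ are pinned as the profiles prescribe, and lead to distinct vertices outside $X$;*
- *all vertices outside $X$ are good and have valid $A$-stars;*
- *every non-tight sum is positive and infinite.*

*Proof.* **Step 1: removing the exceptional stars.** Start from the tagged graph $A$, labelled by $f_0$. When we delete a half-edge, its partner is left dangling.

At each $z\in Z$, delete a set of half-edges whose $A$-projection has the form (2), including all those whose pair label occurs finitely often at $z$. If nothing remains, discard $z$. Otherwise give $z$ the tag of $z'$, and add the dangling half-edges of a realization of the profile of $z'$. The new star is a valid star plus periods, so it is valid.

The result $C$ has finitely many dangling half-edges. By Lemma 14(i) and (ii), $w(C)\in\Gamma$.

**Step 2: fixing the weight.** Take $X$ and three copies of $C$. By Lemma 14(iii), we can make the weight congruent to $g$ modulo $\Lambda$ by adding finitely many new vertices. Each realizes the $f_0$-profile of a vertex outside $Z$.

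The remaining error is an integer combination of weights $w(p)$ with $p\in\Pi(v)$. Correct it by adding or deleting the corresponding half-edges at a copy of $v$, using only pair labels that occur infinitely often at $v$. Validity is kept because $n_p$ is infinite.

The weight is now $g$, so the dangling half-edges split into pairs with mutually reverse $A$-labels. Each non-tight sum is three times that of $A$, up to a finite error.

Let $h$ be the restriction of $f_0$ to $D$, to $Z$, to the modified vertices, and to the ends of all edges that lost a half. Any isomorphism $f\supseteq h$ labels all half-edges in the three copies, where added half-edges keep their labels. It agrees with $f_0$ on the dangling ones.

Moreover, $f$ gives every vertex in the copies an admissible labelling. At an unmodified vertex, the labelling fits the $f$-profile. At a former exceptional vertex, it fits a profile with the same two projections as the one in (3). The changes of Step 2 alter neither projection, because they involve only $A$-labels that are infinite at $v$ and $B$-labels that are infinite at $f(v)=f_0(v)$.

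**Step 3: joining the dangling half-edges.** Consider a pair, at vertices $x$ and $x'$, with pair labels $\pi$ and $\bar\pi'$. Then $\pi$ and $\pi'$ have the same $A$-label $\alpha$, but their $B$-labels may differ. We join the pair through a chain of $\alpha$-edges $e_1,\dots,e_{2d+4}$ of $A$. The *level* of $e_i$ is $\min(i,2d+5-i)$. Its *default* label is $\pi$ if $i\le d+2$, and $\pi'$ otherwise.

Choose the edges of all chains one at a time, in order of increasing level. Starting from $h$, take each to be flexible over the current link by Lemma 13, and then extend the link to give it its default label. The chosen edges are pairwise vertex-disjoint and avoid $\operatorname{dom}h$.

Cut each $e_i=(u_i,v_i)$ in one of the three copies, and add the edges
$$(x,v_1),\ (u_1,v_2),\ \dots,\ (u_{2d+3},v_{2d+4}),\ (u_{2d+4},x').$$
Having three copies, we can arrange that no new edge has both ends in the same copy. Each $u_i$ and $v_i$ lies on only one new edge, so there are no loops or multiple edges. No $A$-star changes. Pin the first new edge to $\pi$ and the last to $\pi'$.

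**Step 4: goodness.** The vertices added in Step 2 have only pinned edges and are good. For the others, call an isomorphism $f\supseteq h$ *$j$-safe* if it gives default labels to all chain edges of level at most $j$.

*Claim. Let $1\le j\le d+2$, and let a $j$-safe $f$ give the label $\pi$ to the half at $v$ of an unpinned edge $(v,v')$. Then some $(j-1)$-safe $f'$ gives the label $\bar\pi$ to the half at $v'$.*

For an old edge, take $f'=f$. Otherwise the two halves come from consecutive chain edges $e$ and $e'$. If $f$ labels these alike, again take $f'=f$. If not, then $e'$ has level at least $j$, since otherwise both would have level at most $j$ and the same default. By flexibility, some isomorphism $f'$ extends the link that existed before $e'$ was chosen, and gives $e'$ the label that $f$ gives $e$. All chain edges of level below $j$ were chosen before $e'$, so $f'$ is $(j-1)$-safe. This proves the claim.

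It follows by induction on $j\le d+1$ that if a $j$-safe $f$ gives $\bar\pi$ to the half at $v'$ of an unpinned edge $(v,v')$, then $\pi$ is $j$-good for that edge. For $j\ge1$, label $v'$ by $f$. Pinned edges get their pinned labels because $f$ is $1$-safe. The other edges get $(j-1)$-good labels by the claim and the induction hypothesis.

Finally, an isomorphism extending the last link of Step 3 is $(d+2)$-safe. By the claim once more, it shows that every vertex in the copies is good. ∎

### 4.6 Assembling trees

**Definition 19 ($\omega$-branch, $\omega$-tree, instance).** An *$\omega$-branch* of height $0$ with *entry label* $\pi$ is an admissible profile whose entry at $\bar\pi$ is nonzero. One of height $j+1$ has in addition a finite list of children. These are $\omega$-branches of height $j$, each with multiplicity $1$ or $\omega$. Their entry labels, counted with multiplicity and together with one $\bar\pi$, must add up to the profile.

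An *$\omega$-tree* is defined likewise, without an entry label. Its root profile is admissible, or is the $f_0$-profile of an exceptional vertex. An *instance* is the tagged tree obtained by replacing each multiplicity $\omega$ by a number at least $t$, possibly infinite.

Every pair label occurs in an admissible profile. So $\omega$-branches exist for every entry label and height.

A graph *displays* a tree of height $j$ if it contains the tree, and only nodes at depth $j$ have further edges. A *pumping step* takes at least $t$ copies of a piece, attached to $D$ and at most two other vertices, and changes their number to another number at least $t$. By Lemma 12(b), pumping preserves $\varphi$, whatever other components are present.

**Lemma 20 (Assembly).**

(a) *Let $T$ be an $\omega$-tree with admissible root. There is an $A$-graph $W_A(T)$ of weight $0$, with all vertices good, that can be pumped to display any prescribed instance of $T$.*

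(b) *For $z\in Z$, let $T_z$ be an $\omega$-tree whose root is the $f_0$-profile of $z$, and take its instance with every $\omega$ replaced by $c$. Some $A$-graph of weight $w(A)$ can be pumped to a graph $G_A$ that displays these instances disjointly, and in which all vertices except their roots are good.*

*Proof.* We first build a *family graph* for each large label $\pi$ and each finite $m$. Take an admissible profile with entry $\omega$ at $\pi$, a realization $u$, and the vector $p$ of Lemma 16. By Lemma 18, complete $u$ to a graph of weight $0$, and separately do the same for the phantom $p$. Take $m$ copies of the second graph and identify their phantoms with $u$. The result is an $A$-graph of weight $0$ with all vertices good. It has $m$ isomorphic pieces hanging from $u$, and in each we distinguish the same $\pi$-edge from $u$.

Next, by induction on height, we build for each $\omega$-branch an $A$-graph of weight $0$ with all vertices good. It has a root $y$ and a pinned *entry edge* $(x,y)$ that carries the entry label. Let $y$ be a sufficiently large realization of the root profile, complete it by Lemma 18, and set aside the entry edge. At height $0$ we stop. Otherwise:

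1. Allot the other edges of $y$ to the children according to their labels. A child of multiplicity $1$ gets one edge, and a child of multiplicity $\omega$ gets at least $t$.
2. For each child of multiplicity $\omega$, with entry label $\pi$ and $m$ allotted edges, add a fresh family graph for $\pi$ and $m$. Swap the allotted edges with its distinguished edges.
3. For each edge of $y$ that is now allotted to a child, add a fresh copy of that child's graph. Swap the edge with the entry edge of the copy.

These swaps join previously disjoint graphs and create no multiple edges. They exchange edges pinned to the same label, so they preserve stars, weights and goodness.

Consider a child of multiplicity $\omega$. The $m$ pieces of its family graph, each together with the graph spliced into it, are isomorphic. They are attached only to $D$, $y$ and $u$. So we can pump them to any number at least $t$, and then continue inside every child's graph. In this way we display any instance.

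Such a pumping step changes only the stars of $y$ and $u$, and only in their $\omega$-entries. The star of $u$ still contains the realization it started from, so $u$ stays good. The vertex $y$ still fits its profile if the new number is at least $c$.

For (a), do the same without an entry edge. For (b), begin by applying Lemma 18 to realizations of all the exceptional profiles, with $g=w(A)$. This is allowed by Lemma 14(i) and (ii). Then carry out 1–3 at each of these roots. ∎

### 4.7 Graphs that can be added freely

Call a $\rho$-star *good* if it belongs to a vertex $v$ such that all vertices within distance $d+1$ of $v$ are good.

**Lemma 21.** *There is a finite set $\mathcal T$ of $\omega$-trees of height $d+1$, with admissible roots, such that every good $\rho$-star is that of the root of an instance of a member of $\mathcal T$.*

*Proof.* Let $v$ be as above, and label its unravelling to depth $d+1$ from the top down. Use Definition 17 across unpinned edges. Across a pinned edge, restart with the labelling that witnesses the goodness of its head. Every node then has an admissible labelling, where a node at depth $d+1$ is labelled together with its omitted edges.

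The *kind* of a labelled branch consists of its entry label and its class. For each height at most $d$, and each kind attained by an instance of an $\omega$-branch of that height, fix one such $\omega$-branch and instance.

We show by induction on height that the kind of each branch of our unravelling is attained. Height $0$ is clear. At a higher node, consider a pair label whose entry in the fitted profile is $\omega$. At least $c-1=tN_0$ children have this label, so at least $t$ of them have the same kind.

For all such labels, give multiplicity $\omega$ to every kind with at least $t$ children. List the finitely many other children individually. With the fixed representatives, this is an $\omega$-branch whose profile is the fitted one. Its multiplicities can be instantiated so that each class has as many children as in the unravelling. By Lemma 10(c), the instance has the same class as the given branch.

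At the root, the same argument gives an $\omega$-tree with an instance that has the right $\rho$-star. This $\omega$-tree is specified by a *plan*: a tag, two colors, and an entry in $\mathbb N\cup\{\omega\}$ for each attained kind, such that the resulting profile is admissible. The plans form a compact set.

Say that a plan $q'$ *covers* $q$ if they have the same tag and colors, they agree wherever $q'$ is finite, and $q$ is at least $t$ elsewhere. Then every instance of $q$ that uses the fixed instances of the children is an instance of $q'$. Each plan covers a neighborhood of itself, so finitely many plans cover all. These give $\mathcal T$. ∎

Let $U_A$ consist of $t$ copies of $W_A(T)$ for each $T\in\mathcal T$. It has weight $0$ and all its vertices are good. Call a tagged graph $W$ *$A$-free* if
$$\varphi(X+U_A+W)=\varphi(X+U_A)\quad\text{for every tagged graph }X.$$
This is an internal property, and it is closed under internal sums.

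**Lemma 22.**

(a) *Every good $\rho$-star occurs in an $A$-free graph.*

(b) *If every $\rho$-star of $W$ occurs in an $A$-free graph, then $W$ is $A$-free.*

*Proof.* (a) Each $W_A(T)$ is $A$-free by Lemma 12(b), and pumping preserves freeness. Apply Lemmas 20(a), 21 and 10(c).

(b) Let $Y$ be an $A$-free graph containing all the $\rho$-stars of $W$. For large $M$, the multiset $M[Y]-[W]$ is nonnegative and matched. By Lemma 11, there are $W'$ and $M'$ with $[W+W']=M'[Y]$. So $W+W'$ is $A$-free by Lemma 10(a). Using this twice, with Lemma 12(b) in between,
$$\begin{aligned}\varphi(X+U_A+W)&=\varphi\big(X+U_A+W+t(W+W')\big)\\&=\varphi\big(X+U_A+t(W+W')\big)=\varphi(X+U_A).\end{aligned}$$
∎

### 4.8 Putting it all together

*Proof of Theorem 4.* We complete the proof that 6 implies 1. For each $z\in Z$, choose an $\omega$-tree $T_z$ of height $2d+2$ whose root is the $f_0$-profile of $z$. Apply Lemma 20(b) and its mirror image to these same trees, obtaining $G_A$ and $G_B$.

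Before pumping, $G_A+U_A$ was an $A$-graph of weight $w(A)$. So $\varphi(G_A+U_A)=\varphi(A)$ by (1). Goodness is symmetric in $A$ and $B$, and all vertices of $U_B$ are good. So $U_B$ is $A$-free by Lemma 22. Together with the mirror argument, this gives
$$\varphi(G_A+U_A+U_B)=\varphi(A),\qquad \varphi(G_B+U_A+U_B)=\varphi(B).$$

The vertices within distance $d+1$ of the displayed roots have the same multiset of $\rho$-stars in $G_A$ and $G_B$. This is because their unravellings to depth $d+1$ stay inside the displayed trees. All other $\rho$-stars of the two graphs are good. Let $Y$ be an $A$-free graph containing these good stars.

For large $M$, the multiset $M[Y]+[G_A]-[G_B]$ is nonnegative and matched, and all its members occur in $Y$. By Lemma 11, there are $Y'$ and $M'$ with
$$[G_B+Y']=[G_A+M'Y].$$
All $\rho$-stars of $Y'$ occur in $Y$, so $Y'$ is $A$-free by Lemma 22(b). Lemma 10(a) now gives $\varphi(G_A+U_A+U_B)=\varphi(G_B+U_A+U_B)$. Hence $\varphi(A)=\varphi(B)$, a contradiction.

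Condition 1 clearly implies 2, 3 and 4. It implies 5 with $t$ the quantifier rank, by the Ehrenfeucht–Fraïssé game that matches copies of $P$ with copies of $P$. Condition 5 clearly implies 6. Appendix B shows that a balance rules out 2, 3 and 4, and gives $\mathsf{TC}^0$-completeness. ∎

*Proof of Theorem 5.* For given $F,P,Q$, being a balance is a statement of Presburger arithmetic by Lemma 10(a). So it is decidable.

For given $t\ge1$, being $t$-aperiodic is decidable too. Represent a pair $(S,P)$ by the structure $S+P$, with $P$ marked by a new unary predicate. Obtain $\varphi^{[n]}$ from $\varphi$ by counting marked vertices $n$ times in every global inequality, and in every local inequality evaluated at an unmarked vertex. This is a $\mathsf{GandLP}^2$ sentence.

By induction on subformulas, $\varphi^{[n]}(S+P)=\varphi(S+nP)$ for $n\ge1$. Copies of $P$ beyond the first $t$ can be absorbed into $S$. So $\varphi$ is $t$-aperiodic exactly when $\varphi^{[t]}$ and $\varphi^{[t+1]}$ are equivalent, which is decidable by Theorem 2.

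Search in parallel for such a $t$ and for a balance. By Theorem 4, exactly one search succeeds. ∎

## 5 Discussion

For $\mathsf{GandLP}^2$, and for non-mixing GNNs, arithmetic is either eliminable or is visibly used on one family $F+jP+mQ$. In the second case the algorithm returns that family.

Several questions remain. The algorithm comes with no complexity bound. The proof shows that an equivalent first-order sentence exists, but does not construct it. For the mixed logic $\mathsf P^2$, Proposition 7(b) rules out an effective classification. We do not know whether every MSO-definable sentence of $\mathsf P^2$ is nevertheless first-order definable. Our argument uses the separation of local and global counts when it adds copies of a model without disturbing any local inequality.

## A Proofs of Lemmas 10 and 11: robust colors and rewiring

*Proof of Lemma 10.* (a) By self-consistency, the true scenario is the only one that is reproduced when we recompute from it the colors of the hubs and the global inequalities. For each scenario, being reproduced is a conjunction of linear inequalities in the numbers of vertices of each robust color. The true scenario determines $\varphi$.

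(b) This is self-consistency at the non-hubs, for all scenarios at once.

(c) Under a fixed scenario, a subformula of depth $i$ at a vertex depends only on the unravelling to depth $i$. This gives the first statement.

For the others, the color of a child is the one it gets when its parent is given its actual color. The depth-$i$ subformulas at the child depend only on the parent's subformulas of smaller depth. Now take two roots with the same tag and the same numbers of branches in each class. For roots of branches, also take the same edge type and parent color. By induction on $i$, the roots agree on all subformulas of depth $i$, and so do their children of the same class. ∎

*Proof of Lemma 11.* Pair the half-edges of $S$ to form a multigraph. Swap each of its edges with an equally labelled edge in a fresh copy of $Y$. The result has no loops or multiple edges. By Lemma 10(b), its robust colors are the intended ones. ∎

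## B Consequences of a balance

Let $F,P,Q$ be a balance, and put $G(j,m)=F+jP+mQ$.

For $m\ge k$, Duplicator wins the $k$-pebble game on $G(m,m)$ and $G(m+1,m)$ by matching copies. So $\varphi$ is not definable in $L^\omega_{\infty\omega}$.

The structure $G(j,m)$ is obtained by a fixed MSO transduction from a set divided into parts of sizes $j$ and $m$. On such sets, an MSO sentence counts only up to a threshold. So $\varphi$ is not definable in MSO.

By Lemma 10(a), $\varphi(G(j,m))$ is a Boolean combination of inequalities $aj+bm\ge\delta$. It is eventually constant in $j$ for fixed $m$, so neither piece of a balance is empty. The inequalities with $a+b\ne0$ have constant values when $m$ is large and $|j-m|\le\varepsilon m$, for a suitable $\varepsilon>0$. In that region, $\varphi(G(j,m))=\gamma(j-m)$. Here $\gamma(0)\ne\gamma(1)$, and for some $\Delta\ge1$ the function $\gamma$ is constant on each of $(-\infty,-\Delta]$ and $[\Delta,\infty)$.

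Given a binary word of length $2N$ with $x$ ones, attach the following to $F$, where $M$ is a large fixed multiple of $N$:

- $\Delta|Q|$ copies of $P$ for each one;
- $\Delta|P|$ copies of $Q$ for each zero;
- a further $M+\Delta N|P|$ copies of $P$ and $M+\Delta N|Q|$ copies of $Q$.

Then $j-m=\Delta(|P|+|Q|)(x-N)$. So $x=N$ exactly when $\varphi(G(j,m))\ne\varphi(G(j+1,m))$. Every letter contributes the same number of vertices. Hence each bit in the encodings of these two structures depends on at most one input bit.

Majority reduces to testing whether exactly half the bits are ones, by padding and disjunction. So model checking for $\varphi$ is $\mathsf{TC}^0$-hard, and is not in $\mathsf{AC}^0$ [10]. It is in $\mathsf{TC}^0$, using one threshold gate for each inequality and vertex.

## C Proof of Proposition 7

(a) Consider undirected graphs whose vertices are partitioned into two *kings*, at least one *center*, and *leaves*. Each center is adjacent to both kings and to exactly three leaves. Each leaf is adjacent to exactly one center and exactly one king. There are no other edges. The property says that the graph has this shape, and that some king is adjacent to exactly two leaves of every center. This is first-order.

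Call a king *heavy* if it is adjacent to more leaves than centers. Given the shape, the property holds exactly when every center has exactly two leaves adjacent to a heavy king. Indeed, if the property holds, its witness is the only heavy king. Conversely, the new condition forces exactly one king to be heavy, and that king is a witness.

The shape and the new condition use only unmixed inequalities. On $0/1$ features, an integer inequality $L\ge\delta$ is computed by truncating $L-\delta+1$. So a non-mixing GNN computes the property.

Now take two graphs of this shape with $2m$ centers. In the first, one king has two leaves of every center. In the second, each king has two leaves of $m$ of the centers. Only the first has the property.

The two graphs have equally many vertices of each sort. For any two vertices of the same sort, in either graph, the numbers of neighbors of each sort are equal or both at least $m$. The same holds for non-neighbors. By induction, no $\mathsf C^2$ formula with counting thresholds at most $m$ distinguishes the graphs.

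(b) Finite satisfiability is undecidable when local and global counts may be mixed [6]. Given such a sentence $\varphi$, take new unary predicates $T,U,U'$. Let $\varphi'$ say that $T$ is nonempty, that $T$ induces a model of $\varphi$, and that $|U|=|U'|$.

If $\varphi$ is unsatisfiable, then $\varphi'$ is always false and hence first-order definable. If $\varphi$ has a model $F$, put all of $F$ in $T$ and none of it in $U$ or $U'$. Let $P$ be an isolated $U$-vertex and $Q$ an isolated $U'$-vertex, both outside $T$. This is a balance for $\varphi'$, so $\varphi'$ is not first-order definable by the pebble game argument of Appendix B. ∎
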